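\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RW}{\mathrm{RW}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{A short proof of the local limit theorem for exit distributions of random walks in isotropic random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bolthausen and Zeitouni on exit measures from large balls in $\Z^d$, $d\ge3$, for random walks in i.i.d.\ isotropic environments close to that of simple random walk. The induction is carried by a single number: a moment of the distance from the harmonic functions of the environment to the classical harmonic functions. Bad regions are removed by the maximum principle, and the boundary of the ball is considered only after the induction is over. The proof yields a polynomial rate in the smoothing scale and a stretched exponential bound on the exceptional probability.
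\end{abstract}

\section{Introduction}

Let $d\ge3$, let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and let $\mathcal P$ be the set of probability vectors indexed by the unit vectors $\pm e_i$. For $0<\varepsilon<1/2d$, denote by $\mathcal P_\varepsilon$ the set of such vectors whose entries all lie within $\varepsilon$ of $1/2d$. An \emph{environment} $\omega=(\omega_x)_{x\in\Z^d}\in\mathcal P^{\Z^d}$ determines a Markov chain $(X_n)$ which steps from $x$ to $x+e$ with probability $\omega_x(e)$. Its law when started at $x$ is written $P_{\omega,x}$. When $\omega$ is drawn from a product measure $\PP=\mu^{\otimes\Z^d}$, this chain is the random walk in random environment (RWRE). By a \emph{lattice isometry} we mean one of the $2^dd!$ orthogonal maps which preserve $\Z^d$. Our standing hypothesis is the following.

\begin{condition}\label{cond}
The measure $\mu$ is invariant under lattice isometries, and $\mu(\mathcal P_\varepsilon)=1$.
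\end{condition}

For background on the model see \cite{Ze}. Condition \ref{cond} is due to Bricmont and Kupiainen \cite{BK}, who proved a quenched central limit theorem for small $\varepsilon$. Sznitman and Zeitouni \cite{SZ} treated diffusions by another multiscale method, from which Fehrman \cite{Fe} deduced convergence of exit laws for continuous boundary data. Bolthausen and Zeitouni \cite{BZ} worked directly with the exit law of the RWRE from a large ball. Their main theorem is of local limit type: after smoothing on a large scale which does not grow with the ball, this law is close in total variation to that of simple random walk. Baur \cite{Ba} and Baur and Bolthausen \cite{BB} pointed out that several arguments in \cite{BZ} are incomplete and gave revised proofs. The paper \cite{BB} also extends the theorem to laws which are only invariant under coordinate reflections.

The proofs in \cite{BZ,Ba,BB} propagate a smoothed and a non-smoothed estimate together. They distinguish four levels of badness, sum a perturbation series to all orders, and need bounds on the Green functions of coarse grained walks in modified environments. The purpose of this paper is to prove the theorem of \cite{BZ} without these tools. We propagate only how well a bounded function which is harmonic for the RWRE in a ball can be approximated, in a smaller ball, by a classical harmonic function. This is an interior quantity, so the induction involves no boundary layer. The only Green function it uses is that of the Laplacian, and bad regions of any strength are handled by the maximum principle. The exit law is then read off from Green's formula. The resulting bounds are stronger than those of \cite{BZ}. We do not consider exit times or the anisotropic case.

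Several ingredients are borrowed. Isotropy cancels the first two terms of a Taylor expansion, averaging over independent blocks gives a contraction when $d\ge3$, and two distant bad regions are too unlikely to matter. These three points are all in \cite{BZ} and go back in some form to \cite{BK,SZ}. From \cite{BZ} we also take the plan for the boundary: average over layers, and use the non-smoothed estimate on a sequence of scales to drive the walk out of the ball. Comparing solutions with harmonic functions is a standard device in homogenization \cite{AL,AS}. It is used for balanced environments in \cite{GuT} and for divergence-free drifts in \cite{ABK}. Our contribution is to make this comparison the entire induction hypothesis, and to close the induction by means of Lemma \ref{lem:bad}.

Section \ref{sec:notation} fixes notation and states the induction step and the main results. Section \ref{sec:prelim} contains some elementary estimates, and Section \ref{sec:induction} carries out the induction. The non-smoothed estimate is proved in Section \ref{sec:nonsmooth} and the main theorem in Section \ref{sec:main}. Appendix \ref{app:A} proves a lemma on simple random walk. Appendix \ref{app:B} concerns the formulation of the theorem and is not used in the proof.

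\section{Basic notation and main result}\label{sec:notation}

\noindent\textbf{Sets:} For $x\in\R^d$, let $B_r(x)\subset\R^d$ be the open Euclidean ball and put $V_r(x)=\{y\in\Z^d:|y-x|\le r\}$. The center is omitted when $x=0$. The outer vertex boundary of $V\subset\Z^d$ is $\partial V$. We set $d_L(x)=L-|x|$, and write $[x]$ for the lattice point with $x-[x]\in[-1/2,1/2)^d$.

\medskip\noindent\textbf{Functions:} A function $u$ on $\Z^d$ is extended to $\R^d$ by $u(x)=u([x])$. It is \emph{$\omega$-harmonic} in $V$ if $u(x)=\sum_e\omega_x(e)u(x+e)$ for all $x\in V$. Without a prefix, \emph{harmonic} means $\Delta h=0$ for the Laplacian on $\R^d$. The fundamental solution of $\Delta$ is $\Gamma$, so that $|\Gamma(x)|$ is a multiple of $|x|^{2-d}$. Kernels on $\Z^d$ are multiplied and applied to functions as matrices, and $\|\nu\|_1=\sum_z|\nu(z)|$.

\medskip\noindent\textbf{Transition probabilities:} For finite $V\subset\Z^d$, let $\tau_V=\inf\{n\ge0:X_n\notin V\}$ and $\Pi_V(x,z)=P_{\omega,x}(X_{\tau_V}=z)$. A function $u$ is $\omega$-harmonic in $V$ if and only if $u=\Pi_Vu$. A superscript $\RW$ refers to the environment of simple random walk, and $\pi_V=\Pi_V^{\RW}$. We abbreviate the index $V_L$ to $L$. Fix a smooth probability density $\varphi$ supported in $[1,2]$. The smoothing kernel of \cite{BZ} on scale $t\ge1$ is
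\[
\hat\pi_t(x,\cdot)=\int\varphi(a)\,\pi_{V_{at}(x)}(x,\cdot)\,da .
\]

\medskip\noindent\textbf{The random environment:} The quantities to be estimated are
\[
D_{L,0}=\max_{x\in V_{L/2}}\big\|(\Pi_L-\pi_L)(x,\cdot)\big\|_1,\qquad
D_{L,t}=\max_{x\in V_{L/2}}\big\|\big((\Pi_L-\pi_L)\hat\pi_t\big)(x,\cdot)\big\|_1 .
\]
(In \cite{BZ} only $x=0$ is considered.) We write $D_{L,0}(y)$ for the first quantity with the balls centered at $y\in\Z^d$.

For $x\in\Z^d$ and $r\ge1$, let $\cH_r(x)$ be the set of functions $u:\Z^d\to[-1,1]$ which are $\omega$-harmonic in $V_{5r}(x)$, and define
\[
H_r(x)=\sup_{u\in\cH_r(x)}\ \inf_{h\text{ harmonic in }B_r(x)}\ \sup_{B_r(x)}|u-h| .
\]
This variable takes values in $[0,1]$, and its law does not depend on $x$. Since $\cH_r(x)=\{\Pi_{V_{5r}(x)}g:|g|\le1\}$, it is a continuous function of the environment in $V_{5r}(x)$. We fix $p=16d$, write $\|\cdot\|_p$ for the norm of $L^p(\PP)$, and put
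\[
\alpha(r)=\|H_r(0)\|_p .
\]
The induction step is the next inequality, which does not require $\varepsilon$ to be small.

\begin{proposition}\label{prop:step}
Assume Condition \ref{cond}. There are constants $C_0=C_0(d)$ and $C_N=C(d,N)$ such that, for all $N\ge100$ and $\ell\ge\sqrt d$,
\[
\alpha(N\ell)\le C_0N^{-3/8}\alpha(\ell)+C_N\big(\alpha(\ell)^2+\ell^{-1}\big).
\]
\end{proposition}

From it we derive two theorems. The second is the main result.

\begin{theorem}\label{thm:TV}
There exist $\varepsilon_1,\gamma_1,C>0$ such that, if Condition \ref{cond} holds with $\varepsilon\le\varepsilon_1$, then for all $L\ge1$,
\[
\PP\big(D_{L,0}>C(\varepsilon^{\gamma_1}+L^{-\gamma_1})\big)\le C\exp(-L^{\gamma_1}).
\]
\end{theorem}

\begin{theorem}\label{thm:main}
There exist $\varepsilon_0,\gamma,C>0$ such that, if Condition \ref{cond} holds with $\varepsilon\le\varepsilon_0$, then for all $L,t\ge1$,
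\[
\PP\big(D_{L,t}>C(t^{-\gamma}+L^{-\gamma})\big)\le C\exp(-L^{\gamma}).
\]
In particular, for every $\delta>0$ and every $r\ge0$,
\begin{equation}\label{eq:BZ}
\lim_{t\to\infty}\limsup_{L\to\infty}L^r\,\PP(D_{L,t}>\delta)=0 .
\end{equation}
\end{theorem}

By the Borel--Cantelli lemma, $\limsup_LD_{L,t}\le Ct^{-\gamma}$ almost surely. The two theorems together also show that, for $\varepsilon$ small in terms of $\delta$, the probability
\[
b(L,t,\delta)=\PP\big(D_{L,t}>(\log L)^{-9}\text{ or }D_{L,0}>\delta\big)
\]
decays faster than any power of $L$, uniformly in $t\ge(\log L)^{10/\gamma}$. The case $t=L$ is \cite[Theorem 2.4]{BZ}.

\begin{remark}\label{rem:statement}
Statement \eqref{eq:BZ} is the main theorem of Bolthausen and Zeitouni, \cite[Theorem 2.5]{BZ}. In the arXiv version, whose numbering we follow, it is printed with $b(L,t,\delta)$ (for the starting point $0$) in place of $\PP(D_{L,t}>\delta)$. This is a slip. For fixed $\varepsilon$ the non-smoothed distance need not tend to zero, as the introduction of \cite{BZ} remarks and Appendix \ref{app:B} proves, so the printed limit fails for small $\delta$. The argument in \cite[Section 7]{BZ} is directed at \eqref{eq:BZ}. The theorem is restated in this form, with the probability bound $\exp(-(\log L)^2)$, in \cite{Ba} and \cite[Theorem 1.2]{BB}.
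\end{remark}

Unless indicated otherwise, constants depend only on $d$ and on the fixed functions $\varphi$ and $\rho$ (introduced below). They never depend on $\varepsilon$ or $\mu$. The letters $C$ and $c$ denote positive constants which may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mollification}

We use freely the mean value property, the interior derivative estimates for harmonic functions, and the formulas for the Green function and Poisson kernel of a ball \cite[Chapter 2]{GT}. Fix a smooth radial probability density $\rho$ with compact support in $B_{1/2}$, and put $\rho_r(z)=r^{-d}\rho(z/r)$.

\begin{lemma}\label{lem:moll}
Let $r(\cdot)$ be either a positive constant or the function $r(x)=(L^2-|x|^2)/(20L)$ on $B_L$. For bounded measurable $f$, put $v(x)=\int\rho_{r(x)}(x-z)f(z)\,dz$. If $h$ is harmonic in $B=B_{r(x)/2}(x)$, then
\[
|v(x)-f(x)|+r(x)^2|\Delta v(x)|\le C\sup_B|f-h| .
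\]
\end{lemma}

\begin{proof}
By the mean value property, $\int\rho_{r(x')}(x'-z)h(z)\,dz=h(x')$ for all $x'$ near $x$. The left side of the claim is therefore unchanged when $f$ is replaced by $f-h$. Since $|\nabla r|\le1$ and $r|\Delta r|\le C$, we have $\int|\Delta_x[\rho_{r(x)}(x-z)]|\,dz\le Cr(x)^{-2}$, and the claim follows.
\end{proof}

\subsection{Estimates on exit distributions}

We need the gradient estimate for simple random walk \cite[Theorem 1.7.1]{La}: if $x\in\Z^d$, $r\ge1$, $|u|\le1$ and $u=\pi_{V_r(x)}u$, then
\begin{equation}\label{eq:grad}
|u(x\pm e_i)-u(x)|\le C/r .
\end{equation}

\begin{lemma}\label{lem:base}
\textup{a)} If $|u|\le1$ and $u$ is $\omega$-harmonic in $U\subset V_R(x)$, then $|u-\pi_Uu|\le2d\varepsilon(R+1)^2$.

\noindent\textup{b)} We have $H_r(0)\le H_r^{\RW}+2d\varepsilon(5r+1)^2$, and $H_r^{\RW}\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Under simple random walk, the mean increment of $u(X_n)$ in one step from a point of $U$ is at most $2d\varepsilon$ in absolute value. Also $|X_n-x|^2-n$ is a martingale, so the mean of $\tau_U$ is at most $(R+1)^2$. This proves a), which implies the inequality in b).

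Now let $r_n\to\infty$ and $u_n\in\cH^{\RW}_{r_n}(0)$. By \eqref{eq:grad}, $|u_n(r_nz)-u_n(r_nz')|\le C(|z-z'|+1/r_n)$ for $z,z'\in B_2$. Hence a subsequence of $u_n(r_n\,\cdot)$ converges uniformly on $B_2$ to a continuous function. Summation by parts against a test function shows that the limit is weakly harmonic, hence harmonic. Thus $H_r^{\RW}\to0$.
\end{proof}

The next lemma says that a walk started near the boundary of $V_L$ exits nearby. Put $\kappa=1/(2^dd!)$. For $s\ge\sqrt d$ and $x\in\R^d$ with $0\le d_L(x)\le s$, define
\begin{equation}\label{eq:q}
q(x)=\max_{y\in V_s(x)}P_{\omega,y}\big(\tau_{V_{s^2}(x)}<\tau_L\big),\qquad s_i=(4\sqrt d)^is .
\end{equation}

\begin{lemma}\label{lem:escape}
There is $\beta\in(0,1/35]$ with the following property. If $D_{2\sqrt d\,s_i,0}(y)\le\kappa$ for all $i\ge0$ and all $y\in V_{s_i}(x)$, then $q(x)\le Cs^{-\beta}$. In particular, $q^{\RW}(x)\le Cs^{-\beta}$.
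\end{lemma}

\begin{proof}
Let $y\in V_L\cap V_{s_i}(x)$, so that $d_L(y)\le2s_i$, and choose a unit vector $n$ with $n\cdot y=|y|$. For any $z$, the average of $(n\cdot Oz)^2$ over the lattice isometries $O$ is $|z|^2/d$. Hence $n\cdot Oz\ge|z|/\sqrt d$ for at least one $O$. If $|z|>2\sqrt d\,s_i$, then $|y+Oz|>L$ for this $O$. By symmetry, simple random walk from $y$ therefore leaves $V_{2\sqrt d\,s_i}(y)$ at a point outside $V_L$ with probability at least $\kappa$. By hypothesis, the RWRE does so with probability at least $\kappa/2$. Up to and including that step, it stays in $V_{s_{i+1}}(x)$.

Choose $k$ with $s_k\le s^2<s_{k+1}$, and apply this successively for $i=0,\dots,k-1$. The strong Markov property gives $q(x)\le(1-\kappa/2)^k\le Cs^{-\beta}$ for small enough $\beta$.
\end{proof}

The following property of the smoothing kernel is proved in Appendix \ref{app:A}. A sharper version appears in \cite[Lemma A.4]{BZ}.

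\begin{lemma}\label{lem:kernel}
For $t\ge1$ and $x,y\in\Z^d$, $\ \|\hat\pi_t(x,\cdot)-\hat\pi_t(y,\cdot)\|_1\le Ct^{-\beta/(2d+2)}|x-y|$.
\end{lemma}

\section{Propagation of the harmonic approximation}\label{sec:induction}

Let $L=N\ell$ with $N\ge100$ and $\ell\ge\sqrt d$. The strategy is as follows. Take $u\in\cH_L(0)$ and mollify it on scale $\ell$. The result $v$ is close to $u$, and subtracting the Newtonian potential of $\Delta v$ makes it harmonic. We must therefore bound this potential, which is a sum of about $N^d$ local random functionals applied to $u$. If $u$ is replaced by a fixed harmonic function, these terms are nearly centered and finitely dependent, and their sum gains a factor $N^{-1/2}$. The replacement is justified by a cruder approximation of $u$, which tolerates a few arbitrarily bad regions.

Let $m$ be the largest odd integer not exceeding $\ell/\sqrt d$. Partition $\R^d$ into the cubes $Q=x_Q+[-m/2,m/2)^d$, $x_Q\in m\Z^d$. If $x\in Q$, then $[x]\in Q$ and $|x-x_Q|\le\ell/2$. Let $\cQ$ be the family of cubes which meet $B_{4L}$, so that $|\cQ|\le CN^d$. Put
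\[
H_Q=H_\ell(x_Q),\qquad M=\max_{Q\in\cQ}H_Q .
\]
Bounding $M^p$ by $\sum_QH_Q^p$ gives
\begin{equation}\label{eq:M}
\|M\|_p\le CN^{1/16}\alpha(\ell).
\end{equation}
Split $\cQ$ into $k_0=k_0(d)$ classes, within each of which the balls $V_{7\ell}(x_Q)$ are disjoint. If more than $k_0n$ cubes have $H_Q>\theta$, then $n+1$ of them lie in one class. By independence and Markov's inequality, for $\theta>0$ and integers $n\ge0$,
\begin{equation}\label{eq:manybad}
\PP\big(\#\{Q\in\cQ:H_Q>\theta\}>k_0n\big)\le k_0\big(CN^d\theta^{-p}\alpha(\ell)^p\big)^{n+1}.
\end{equation}

Suppose that $u$ is bounded and $\omega$-harmonic in $V_{5\ell}(x_Q)$, and let $v=\rho_\ell*u$. For $x\in Q$ we have $B_{\ell/2}(x)\subset B_\ell(x_Q)$. Apply the definition of $H_Q$ to a multiple of $(u-u(x_Q))1_{V_{6\ell}(x_Q)}$. Lemma \ref{lem:moll} then gives
\begin{equation}\label{eq:local}
|u(x)-v(x)|+\ell^2|\Delta v(x)|\le CH_Q\osc_{V_{6\ell}(x_Q)}u,\qquad x\in Q,
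\end{equation}
where $\osc=\max-\min$. If $u\in\cH_L(0)$, this applies to every $Q\in\cQ$.

\subsection{The linear part}

For $x\in\Z^d$, define a signed measure $\nu_x$ on $\partial V_{6\ell}(x)$ by
\[
\nu_x(f)=\ell^2\,\Delta\big(\rho_\ell*\Pi_{V_{6\ell}(x)}f\big)(x).
\]
If $x\in Q$, then $V_{5\ell}(x_Q)\subset V_{6\ell}(x)\subset V_{7\ell}(x_Q)$, and $\nu_x$ has the following properties.
\begin{enumerate}
\item[(i)] Its total mass is zero, and $\|\nu_x\|_1\le CH_Q$ by \eqref{eq:local}.
\item[(ii)] It depends only on the environment in $V_{7\ell}(x_Q)$.
\item[(iii)] By Condition \ref{cond}, and because $\rho$ is radial, the measure $\EE\nu_x$ is invariant under the lattice isometries centered at $x$.
\item[(iv)] If $u$ is $\omega$-harmonic in $V_{6\ell}(x)$, then $\nu_x(u)=\ell^2\Delta(\rho_\ell*u)(x)$.
\end{enumerate}
For $x\in B_L$, the measure $\nu_{[x]}$ is supported in $B_{2L}$. For $y\in B_L$ and a function $f$ on $B_{2L}$, set
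\[
S(y,f)=\ell^{-2}\int_{B_L}\Gamma(y-x)\,\nu_{[x]}(f)\,dx ,
\]
and let $S_Q(y,f)$ be the contribution of $Q\cap B_L$ to this integral. We record that
\begin{equation}\label{eq:Gamma}
\ell^{-2}\int_Q|\Gamma(y-x)|\,dx\le C\Big(1+\frac{|y-x_Q|}{\ell}\Big)^{2-d},\qquad
\ell^{-2}\int_{B_L}|\Gamma(y-x)|\,dx\le CN^2 .
\end{equation}
Let $Z(y)$ be the supremum of $|S(y,h)|$ over all harmonic $h:B_{4L}\to[-1,1]$, and let $Z=\sup_{y\in B_L}Z(y)$.

\begin{lemma}\label{lem:linear}
$\|Z\|_p\le CN^{-3/8}\alpha(\ell)$.
\end{lemma}

\begin{proof}
First fix $y\in B_L$ and a deterministic harmonic function $h$ on $B_{2L}$ with $|\nabla h|\le C/L$ and $|\nabla^3h|\le C/L^3$. Let $x\in[B_L]$, and expand $h$ around $x$. By (i) and (iii), the terms of order zero and one have integral zero against $\EE\nu_x$. The term of order two gives a multiple of $\Delta h(x)=0$. Hence $|\EE\nu_x(h)|\le CN^{-3}\alpha(\ell)$, and by \eqref{eq:Gamma},
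\[
|\EE S(y,h)|\le CN^{-1}\alpha(\ell).
\]
By (i) we also have $|\nu_x(h)|\le CH_Q/N$ for $x\in Q$, so that
\[
\|S_Q(y,h)\|_p\le CN^{-1}\alpha(\ell)\big(1+|y-x_Q|/\ell\big)^{2-d}.
\]
By (ii), the variables $S_Q(y,h)$ are independent within each of the $k_0$ classes. For independent centered $\xi_j$, the Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{CT} and Minkowski's inequality give $\|\sum\xi_j\|_p\le C(\sum\|\xi_j\|_p^2)^{1/2}$. Since $d\ge3$,
\[
\sum_{Q\in\cQ}\big(1+|y-x_Q|/\ell\big)^{4-2d}\le C\sum_{1\le n\le CN}n^{3-d}\le CN .
\]
Adding the mean and the fluctuations, we obtain
\begin{equation}\label{eq:fixedh}
\|S(y,h)\|_p\le CN^{-1/2}\alpha(\ell).
\end{equation}

Next we take the supremum over $h$. Let $K(z,\zeta)$ be the Poisson kernel of $B_{3L}$ relative to the uniform probability measure $\sigma$ on its boundary. By linearity, $Z(y)\le\int|S(y,K(\cdot,\zeta))|\,\sigma(d\zeta)$. Each $K(\cdot,\zeta)$ is a function to which \eqref{eq:fixedh} applies, so $\|Z(y)\|_p\le CN^{-1/2}\alpha(\ell)$.

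Finally we take the supremum over $y$. For $h$ as in the definition of $Z(y)$ we have $|\nu_{[x]}(h)|\le CM/N$, while $\int_{B_L}|\nabla\Gamma(y-x)|\,dx\le CL$. Thus $Z(\cdot)$ is Lipschitz with constant $CM/\ell$. Choose a net $Y\subset B_L$ of mesh $\ell/N$ with $|Y|\le CN^{2d}$. Then $Z\le\max_{y\in Y}Z(y)+CM/N$, so
\[
\|Z\|_p\le CN^{2d/p}N^{-1/2}\alpha(\ell)+C\|M\|_p/N .
\]
As $2d/p=1/8$, the lemma follows from \eqref{eq:M}.
\end{proof}

\subsection{Presence of bad regions}

The next lemma is deterministic. It assumes nothing about the environment inside the exceptional cubes.

\begin{lemma}\label{lem:bad}
Let $u\in\cH_L(0)$ and $v=\rho_\ell*u$, and let $h$ be the harmonic function in $B_{4L}$ with boundary values $v$. Let $\theta\ge0$ and $k\ge0$. If at most $k$ cubes $Q\in\cQ$ have $H_Q>\theta$, then
\[
\sup_{B_{2L}}|u-h|\le C\big(kN^{-1/2}+N^2\theta\big).
\]
\end{lemma}

\begin{proof}
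Write $\eta=kN^{-1/2}+N^2\theta$. Note that $|h|\le1$, so $|\nabla h|\le C/L$ in $B_{3L}$. Since $|u-h|\le2$, we may assume $\eta\le1/8$. Call $Q$ bad if $H_Q>\theta$, and let $U$ be the union of the balls $B_{\ell\sqrt N}(x_Q)$ over the bad cubes.

The Green function of $B_{4L}$ is bounded by $|\Gamma|$, so
\[
|v(y)-h(y)|\le C\int_{B_{4L}}|y-x|^{2-d}|\Delta v(x)|\,dx,\qquad y\in B_{4L}.
\]
Let $y\notin U$. By \eqref{eq:local} and $H_Q\le1$, each bad cube contributes at most $CN^{(2-d)/2}\le CN^{-1/2}$ to this integral. The other cubes together contribute at most $CN^2\theta$. The cube containing $y$ is not bad, so $|u(y)-v(y)|\le C\theta$. Therefore
\begin{equation}\label{eq:offU}
|u-h|\le C\eta\quad\text{on }B_{4L}\setminus U .
\end{equation}
If there is no bad cube, we are done.

Otherwise $k\ge1$. Take $y\in B_{2L}$ and consider the shells $\{z:i<|z-[y]|\le i+1\}$, $i=0,1,\dots$. Each ball of $U$ meets at most $4\ell\sqrt N$ of them. Hence some shell with
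\[
i\le4k\ell\sqrt N=4kN^{-1/2}L\le L/2
\]
avoids $U$. This shell lies in $B_{3L}$ and contains $\partial V_i([y])$. For $z\in\partial V_i([y])$, \eqref{eq:offU} and the gradient bound give
\[
|u(z)-h(y)|\le C\eta+C|z-y|/L\le C\eta .
\]
Since $u$ is $\omega$-harmonic in $V_i([y])$, the value $u(y)=u([y])$ is an average of these values $u(z)$. Thus $|u(y)-h(y)|\le C\eta$.
\end{proof}

\subsection{The non-linear part and proof of Proposition \ref{prop:step}}

Call $Q\in\cQ$ bad if $H_Q>N^{-5}$, and let $\mathcal G$ be the event that at most $k_0$ cubes are bad. By \eqref{eq:manybad} with $n=1$,
\begin{equation}\label{eq:Gc}
\PP(\mathcal G^c)^{1/p}\le C_N\alpha(\ell)^2 .
\end{equation}
Suppose that $\mathcal G$ occurs, and let $u,v,h$ be as in Lemma \ref{lem:bad}. Applying that lemma with $(k,\theta)=(k_0,N^{-5})$ and with $(k,\theta)=(0,M)$ gives
\begin{equation}\label{eq:eta}
\eta:=\sup_{B_{2L}}|u-h|\le C\min\big(N^{-1/2},N^2M\big).
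\end{equation}
Put $w(y)=\int_{B_L}\Gamma(y-x)\Delta v(x)\,dx$. Then $v-w$ is harmonic in $B_L$, so to bound $H_L(0)$ it suffices to bound $|u-v|$ and $|w|$ on $B_L$.

If $Q$ meets $B_L$, the oscillation of $u$ on $V_{6\ell}(x_Q)$ is at most $2\eta+C/N\le CN^{-1/2}$. By \eqref{eq:local},
\[
|u-v|\le CN^{-1/2}M\quad\text{on }B_L .
\]
Since $|u|\le1$, we have $|\nabla\Delta v|\le C\ell^{-3}$. By (iv), it follows that $|\ell^2\Delta v(x)-\nu_{[x]}(u)|\le C/\ell$ on $B_L$. Hence, for $y\in B_L$,
\[
|w(y)|\le|S(y,h)|+|S(y,u-h)|+CN^2/\ell .
\]
The first term is at most $Z$. For the second we use (i) and \eqref{eq:Gamma}. Each bad cube contributes at most $CM\eta$, and the remaining cubes together contribute at most $CN^2N^{-5}\eta$. Use the first bound in \eqref{eq:eta} for the bad cubes and the second for the others. This gives
\[
|S(y,u-h)|\le Ck_0N^{-1/2}M+CN^{-1}M .
\]
These bounds are uniform in $u\in\cH_L(0)$, and $H_L(0)\le1$ always holds. We conclude that
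\[
H_L(0)\le Z+CN^{-1/2}M+CN^2/\ell+1_{\mathcal G^c}.
\]
Take $L^p$ norms and use Lemma \ref{lem:linear}, \eqref{eq:M} and \eqref{eq:Gc}. This proves Proposition \ref{prop:step}.\qed

\subsection{Iteration}

\begin{proposition}\label{prop:decay}
There is $\varepsilon_1>0$ such that, if Condition \ref{cond} holds with $\varepsilon\le\varepsilon_1$, then for all $r\ge1$,
\[
\alpha(r)\le Cr^{-1/4},\qquad\PP\big(H_r(0)>Cr^{-1/68}\big)\le C\exp(-r^{1/68}).
\]
In particular, $H_r^{\RW}\le Cr^{-1/4}$.
\end{proposition}

\begin{proof}
Fix $N\ge100$ with $C_0N^{-3/8}\le N^{-1/4}/2$, and put $\lambda=N^{-1/4}/(4C_N)$. By Lemma \ref{lem:base} b), we can choose $r_0\ge\max(\sqrt d,\lambda^{-2})$, and then $\varepsilon_1$, so that $\alpha(r)\le\lambda N^{-1/4}$ for $r\in[r_0,Nr_0]$. Let $a(r)=\lambda(r_0/r)^{1/4}$. Then $\alpha\le a$ on $[r_0,Nr_0]$. If $\ell\ge r_0$ and $\alpha(\ell)\le a(\ell)$, then both $\alpha(\ell)^2$ and $\ell^{-1}$ are at most $\lambda a(\ell)$. Proposition \ref{prop:step} gives
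\[
\alpha(N\ell)\le\big(N^{-1/4}/2+2C_N\lambda\big)a(\ell)=a(N\ell).
\]
Thus $\alpha\le a$ on $[r_0,\infty)$, which proves the first bound. It applies in particular to the deterministic environment of simple random walk.

For the second bound we may assume that $r$ is large. We return to the setting of this section with the new choice $N=r^{1/17}$, $\ell=N^{16}$, $L=r$. Take $\theta=N^{-3}$ and $n=\lfloor N^{1/4}\rfloor$. As $\alpha(\ell)\le CN^{-4}$, the right side of \eqref{eq:manybad} is at most $k_0(CN^{d-p})^{n+1}\le k_0\exp(-N^{1/4})$. Outside an event of this probability, Lemma \ref{lem:bad} applies with $k=k_0n$ and gives $H_r(0)\le CN^{-1/4}=Cr^{-1/68}$.
\end{proof}

\section{The non-smoothed exit estimate}\label{sec:nonsmooth}

From now on $\varepsilon\le\varepsilon_1$, and $s$ is a parameter with
\begin{equation}\label{eq:s}
20\sqrt d\le s\le L^{1/4}.
\end{equation}
We write $\langle f\rangle_a$ for the mean of $f$ over the sphere $\{x\in\R^d:d_L(x)=a\}$. The plan is to use Green's formula to bound $(\Pi_L-\pi_L)g$ in the bulk by its average size at distance $s$ from the boundary. Bad regions do occur near the boundary, but they enter only through spherical means, and these are concentrated.

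\begin{lemma}\label{lem:conc}
Let $\sigma$ be a rotation invariant probability measure on $\{0\le d_L\le\sqrt L\}$. Let $f(x)\in[0,2]$ be jointly measurable in $(x,\omega)$, and depend only on the environment in $V_{\sqrt L}(x)$. Then
\[
\PP\Big(\int f\,d\sigma>\int\EE f\,d\sigma+L^{-1/4}\Big)\le\exp(-c\sqrt L).
\]
\end{lemma}

\begin{proof}
Partition $\Z^d$ into cubes of side $\lceil\sqrt L\rceil$. The integral depends on the environment in at most $CL^{(d-1)/2}$ of them. By rotation invariance, a change within the $j$th cube alters it by at most $c_j=CL^{-(d-1)/2}$. The bounded differences inequality \cite{McD} bounds the probability of exceeding the mean by $b$ by $\exp(-2b^2/\sum c_j^2)$. Here $b=L^{-1/4}$ and $\sum c_j^2\le CL^{-(d-1)/2}\le C/L$.
\end{proof}

\begin{proposition}\label{prop:layer}
Assume \eqref{eq:s}. Outside an event of probability at most $C\exp(-L^{1/140})$, the following holds for every $g:\Z^d\to[-1,1]$. With $W=(\Pi_L-\pi_L)g$ and $W^*(x)=\max_{V_s(x)}|W|$,
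\[
\max_{V_{L/2}}|W|\le Cs^{-1/35}+C\langle W^*\rangle_s .
\]
\end{proposition}

\begin{proof}
Let $r(x)=(L^2-|x|^2)/(20L)$, which lies between $d_L(x)/20$ and $d_L(x)/10$, and put $v(x)=\int\rho_{r(x)}(x-z)W(z)\,dz$. For $d_L(x)\ge s$, set
\[
\bar r=\lceil r(x)\rceil,\qquad f(x)=H_{\bar r}([x])+H^{\RW}_{\bar r}.
\]
By \eqref{eq:s}, we have $B_{r(x)/2}(x)\subset B_{\bar r}([x])$ and $V_{5\bar r}([x])\subset V_{d_L(x)}(x)\subset V_L$. Thus $\Pi_Lg\in\cH_{\bar r}([x])$ and $\pi_Lg\in\cH^{\RW}_{\bar r}([x])$, and Lemma \ref{lem:moll} yields
\[
|v(x)-W(x)|+d_L(x)^2|\Delta v(x)|\le Cf(x).
\]
Moreover $|v(x)|\le W^*(x)$ when $d_L(x)=s$.

Let $y\in V_{L/2}$. The Poisson kernel of $B_{L-s}$ at $y$, relative to the uniform probability measure, is at most $C$. The Green function satisfies $G(y,x)\le C|x-y|^{2-d}d_L(x)/L$. Green's formula for $v$ therefore gives
\begin{align*}
|W(y)|&\le C\langle W^*\rangle_s+Cf(y)+C\int_{B_{L-s}}\frac{f(x)\,dx}{|x-y|^{d-2}\,L\,d_L(x)}\\
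&\le C\langle W^*\rangle_s+C\log L\sup_{d_L(x)\ge\sqrt L}f(x)+C\int_s^{\sqrt L}\langle f\rangle_a\frac{da}{a}.
\end{align*}
In the second line we used polar coordinates where $d_L(x)\le L/4$, noting that $|x-y|\ge L/4$ there. The function $f$ does not depend on $g$.

The supremum involves at most $CL^{d+1}$ pairs $([x],\bar r)$, all with $\bar r\ge\sqrt L/20$. By Proposition \ref{prop:decay}, it is at most $CL^{-1/136}$ outside an event of probability $CL^{d+1}\exp(-cL^{1/136})$. By the same proposition, the last integral has mean at most $C\int_s^\infty a^{-5/4}\,da\le Cs^{-1/4}$. It is an integral of $f$ against a rotation invariant measure of mass at most $\log L$. By Lemma \ref{lem:conc}, it exceeds its mean by at most $L^{-1/4}\log L$, outside an event of probability $\exp(-c\sqrt L)$. Since $s\le L^{1/4}$, all these errors are at most $Cs^{-1/35}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TV}]
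Take $\gamma_1=\beta/5$ and $s=\min(\varepsilon^{-1/5},L^{1/4})$. If $s<20\sqrt d$, the claim holds for large $C$ because $D_{L,0}\le2$. So assume \eqref{eq:s}.

Let $g$ and $W$ be as in Proposition \ref{prop:layer}, let $d_L(x)=s$, and put $U=V_L\cap V_{s^2}(x)$ and $u=\Pi_Lg$. Since $\pi_U\pi_L=\pi_L$,
\[
W=(u-\pi_Uu)+\pi_UW .
\]
The first term is at most $C\varepsilon s^4\le C/s$ in absolute value, by Lemma \ref{lem:base} a). As $|W|\le2$ and $W$ vanishes outside $V_L$, the second is bounded by $2q^{\RW}(x)$ on $V_s(x)$. By Lemma \ref{lem:escape}, $W^*(x)\le Cs^{-\beta}$. Apply Proposition \ref{prop:layer} and take the supremum over $g$. Outside the exceptional event, this gives $D_{L,0}\le Cs^{-\beta}\le C(\varepsilon^{\gamma_1}+L^{-\gamma_1})$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Theorem \ref{thm:TV}, we can choose $\varepsilon_0\le\varepsilon_1$ so that, for $\varepsilon\le\varepsilon_0$,
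\[
\PP\big(D_{r,0}(y)>\kappa\big)\le C\exp(-r^{\gamma_1})\qquad\text{for all }r\ge1,\ y\in\Z^d .
\]
Take $\gamma=\beta^2/(6d+6)$ and $s=\min(t^{\beta/(6d+6)},L^{1/4})$. As before, we may assume \eqref{eq:s}.

Let $d_L(x)=s$, and recall $q(x)$ and $s_i$ from \eqref{eq:q}. Lemma \ref{lem:escape} and a union bound give
\[
\EE q(x)\le Cs^{-\beta}+C\sum_{i\ge0}s_i^d\exp(-s_i^{\gamma_1})\le Cs^{-\beta}.
\]
The variable $q(x)$ depends only on the environment in $V_{s^2}(x)$, and $s^2\le\sqrt L$. By Lemma \ref{lem:conc}, outside an event of probability $\exp(-c\sqrt L)$,
\begin{equation}\label{eq:qmean}
\langle q\rangle_s\le Cs^{-\beta}.
\end{equation}

Now let $g=\hat\pi_tf$ with $|f|\le1$. Then $|g|\le1$, and by Lemma \ref{lem:kernel}, $g$ is Lipschitz on $\Z^d$ with constant $Ct^{-\beta/(2d+2)}\le Cs^{-3}$. Except with probability $q(x)$, the RWRE started at $y\in V_s(x)$ leaves $V_L$ within distance $3s^2$ of $y$. Hence
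\[
|\Pi_Lg(y)-g(y)|\le2q(x)+C/s .
\]
The same holds for $\pi_L$ with $q^{\RW}(x)\le Cs^{-\beta}$ in place of $q(x)$. Therefore $W=(\Pi_L-\pi_L)g$ satisfies $W^*(x)\le2q(x)+Cs^{-\beta}$.

Insert this and \eqref{eq:qmean} into Proposition \ref{prop:layer}, and take the supremum over $f$. Outside an event of probability $C\exp(-L^{1/140})$, we obtain
\[
D_{L,t}\le Cs^{-\beta}\le C(t^{-\gamma}+L^{-\gamma}).
\]
This proves the theorem.\qed

\appendix

\section{Proof of the random walk lemma}\label{app:A}

We prove Lemma \ref{lem:kernel}. By translation invariance and the triangle inequality, it suffices to compare $\hat\pi_t(0,\cdot)$ with $\hat\pi_t(e,\cdot)$ for a lattice unit vector $e$ and large $t$. Put $s=t^{1/(2d+2)}$. We must show that their distance is at most $Cs^{-\beta}$.

The two measures are the exit laws from $V_r$ and $V_r(e)$, started at the centers, where $r$ has density $\varphi(r/t)/t$. Let $\xi$ be uniform on $[0,s/2]$ and independent of $r$. As $\varphi$ is smooth, replacing $r$ by $r+\xi$ changes each measure by at most $Cs/t$. By \eqref{eq:grad}, starting the second walk at $0$ instead of $e$ costs a further $C/t$. Both balls contain $V_{r-1}$. By the strong Markov property, it is therefore enough to prove that, for fixed $r\in[t,2t]$ and $y\in\partial V_{r-1}$,
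\[
\big\|E\,\pi_{V_{r+\xi}}(y,\cdot)-E\,\pi_{V_{r+\xi}(e)}(y,\cdot)\big\|_1\le Cs^{-\beta},
\]
where $E$ averages over $\xi$.

Let $b=|y-e|-|y|\in[-1,1]$. Replacing $\xi$ by $\xi+b$ in the second term costs at most $4/s$. We are left with the exit laws, from $y$, of
\[
A=\{z\in\Z^d:|z|\le r+\xi\},\qquad A'=\{z\in\Z^d:|z-e|-b\le r+\xi\}.
\]
Within distance $s^2+1$ of $y$, the gradient of $z\mapsto|z-e|-|z|$ is at most $C/t$ in norm, so $\big||z-e|-b-|z|\big|\le Cs^2/t$ there. A given point of $V_{s^2+1}(y)$ thus belongs to exactly one of $A$ and $A'$ with probability at most $Cs/t$. Summing over the points, $A$ and $A'$ coincide inside $V_{s^2+1}(y)$ except with probability $Cs^{2d+1}/t=C/s$.

Finally, $0\le d_{r+\xi}(y)\le s$. By Lemma \ref{lem:escape} with $L=r+\xi$ and $x=y$, simple random walk from $y$ leaves $A$ without leaving $V_{s^2+1}(y)$, except with probability $Cs^{-\beta}$. Outside these two exceptional events, it leaves $A$ and $A'$ at the same point.\qed

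\section{The non-smoothed distance does not vanish}\label{app:B}

We justify Remark \ref{rem:statement}. Fix any $\varepsilon\in(0,1/2d)$ and let $\omega_x(e)=1/2d+\varepsilon\,e\cdot\xi_x$, where the $\xi_x$ are independent and uniform on $\{\pm e_i\}$. Condition \ref{cond} holds. We show that $\EE\|(\Pi_L-\pi_L)(0,\cdot)\|_1\ge c$ for large $L$, where $c>0$ may now depend on $\varepsilon$. As this distance is at most $2$, it then exceeds $c/2$ with probability at least $c/4$.

Call $z\in\partial V_L$ \emph{exposed} if $y=z-e_1$ is its only neighbor in $V_L$. For $z'\in\Z^{d-1}$, put $k(z')=\lfloor(L^2-|z'|^2)^{1/2}\rfloor$. The point $(k(z')+1,z')$ is exposed if $k$ takes the same value at $z'$ and at its neighbors. In the box $|z'|_\infty\le\eta L$, the function $k$ changes value at most $C(\eta^2L+1)$ times along each coordinate line. Taking $\eta$ small, we find at least $cL^{d-1}$ exposed points. Each has $\pi_L(0,z)\ge cL^{1-d}$ by \cite[Lemma 1.7.4]{La}.

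For exposed $z$, decomposing the path at its visits to $y$ gives
\[
\Pi_L(0,z)=a\Big(1+\sum_{e\ne e_1}b_e\,\frac{\omega_y(e)}{\omega_y(e_1)}\Big)^{-1}.
\]
Here $a>0$ is the probability of reaching $y$ before $\tau_L$, and $b_e$ is the probability, from $y+e$, of leaving $V_L$ before visiting $y$. Neither depends on $\omega_y$. Moreover $b_{e_2}\ge1/2d-\varepsilon$, because $z+e_2\notin V_L$.

The ratios $\omega_y(e)/\omega_y(e_1)$ in the sum are at most $(1+2d\varepsilon)^{-1}$ if $\xi_y=e_1$, and at least $1$ if $\xi_y=-e_1$. The two corresponding values of $\Pi_L(0,z)$ thus differ by a factor of at least $1+c$, so one of them differs from $\pi_L(0,z)$ by at least $c\,\pi_L(0,z)$. Hence $\EE|\Pi_L(0,z)-\pi_L(0,z)|\ge cL^{1-d}$, and the claim follows by summing over the exposed points.

\begin{thebibliography}{99}

\bibitem{ABK} Armstrong, S., Bou-Rabee, A. and Kuusi, T., Superdiffusive central limit theorem for a Brownian particle in a critically-correlated incompressible random drift. arXiv:2404.01115.

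\bibitem{AS} Armstrong, S. and Smart, C., Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{49} (2016), pp.~423--481.

\bibitem{AL} Avellaneda, M. and Lin, F.-H., Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.} \textbf{40} (1987), pp.~803--847.

\bibitem{Ba} Baur, E., Long-time behavior of random walks in random environment. arXiv:1309.3419.

\bibitem{BB} Baur, E. and Bolthausen, E., Exit laws from large balls of (an)isotropic random walks in random environment. \emph{Ann. Probab.} \textbf{43} (2015), pp.~2859--2948.

\bibitem{BZ} Bolthausen, E. and Zeitouni, O., Multiscale analysis of exit distributions for random walks in random environments. \emph{Probab. Theory Related Fields} \textbf{138} (2007), pp.~581--645; arXiv:math/0607192.

\bibitem{BK} Bricmont, J. and Kupiainen, A., Random walks in asymmetric random environments. \emph{Comm. Math. Phys.} \textbf{142} (1991), pp.~345--420.

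\bibitem{CT} Chow, Y.~S. and Teicher, H., \emph{Probability Theory: Independence, Interchangeability, Martingales}, 3rd ed., Springer (1997).

\bibitem{Fe} Fehrman, B., Exit laws of isotropic diffusions in random environment from large domains. \emph{Electron. J. Probab.} \textbf{22} (2017), no.~63.

\bibitem{GT} Gilbarg, D. and Trudinger, N.~S., \emph{Elliptic Partial Differential Equations of Second Order}, Springer (2001).

\bibitem{GuT} Guo, X. and Tran, H.~V., Optimal convergence rates in stochastic homogenization in a balanced random environment. arXiv:2301.01267.

\bibitem{La} Lawler, G.~F., \emph{Intersections of Random Walks}, Birkh\"auser (1991).

\bibitem{McD} McDiarmid, C., On the method of bounded differences. In \emph{Surveys in Combinatorics 1989}, Cambridge Univ. Press, pp.~148--188.

\bibitem{SZ} Sznitman, A.-S. and Zeitouni, O., An invariance principle for isotropic diffusions in random environment. \emph{Invent. Math.} \textbf{164} (2006), pp.~455--567.

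\bibitem{Ze} Zeitouni, O., Random walks in random environment. \emph{Lecture Notes in Mathematics} \textbf{1837}, Springer (2004), pp.~189--312.

\end{thebibliography}
\end{document}
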